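\documentclass[UKenglish]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PPA}{\ensuremath{\mathsf{PPA}}}
\newcommand{\UEOPL}{\ensuremath{\mathsf{UEOPL}}}

\title{Unfairly Splitting Necklaces of Any Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\alpha$-cut of a necklace with $n$ colours cuts one bead of each colour and gives the first of two thieves a prescribed number of beads of each colour. Schnider, Stalder and Weber [STACS'25] showed how to find an $\alpha$-cut of an $n$-separable necklace in polynomial time, and raised the question of a fixed-parameter algorithm for $(n-1+\ell)$-separable necklaces. We give such an algorithm. On a necklace with $N$ beads it finds an $\alpha$-cut, or reports that there is none, in time $O(N)+9^{\ell}\poly(\ell)$. Under the Exponential Time Hypothesis this is optimal up to the base of the exponential. Without any assumption on separability, we show that the problem is polynomial-time solvable if every colour has at most two components, and \NP-complete if colours may have three beads. Finally, for every fixed number of thieves, we show that arbitrary shares can be cut off with the minimum number of cuts in time $2^{O(\ell)}\poly(N)$.
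\end{abstract}

\section{Introduction}
By the \emph{Necklace Splitting theorem}~\cite{AW,GW}, two thieves can share a necklace with $n$ types of jewels evenly using $n$ cuts, although finding these cuts is \PPA-complete~\cite{FG}. If the thieves have agreed on unequal shares, $n$ cuts may not be enough. A sufficient condition comes from geometry. The \emph{$\alpha$-Ham Sandwich theorem}~\cite{SZ} allows one hyperplane to cut arbitrary shares off $n$ well-separated point sets in $\Reals^n$. Borzechowski, Schnider and Weber~\cite{BSW} observed that a necklace placed on the moment curve is well-separated exactly if it is \emph{$n$-separable}, meaning that $n$ cuts suffice to separate any set of types from the remaining types.

No necklace has separability below $n-1$, so it is natural to write the separability as $n-1+\ell$ and to ask how the cost of splitting grows with $\ell$. For even shares, a fixed-parameter algorithm was given in~\cite{BSW}. For unequal shares, Schnider, Stalder and Weber~\cite{SSW} gave a polynomial-time algorithm for $\ell\le 1$ and proved that the existence of a splitting is \NP-complete to decide in general. They left open whether the problem is fixed-parameter tractable in $\ell$. We show that it is, with a running time that is linear in the length of the necklace and has the best possible type of dependence on $\ell$.

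\subsection{Results}
We use the notions of~\cite{BSW,SSW}.

\begin{definition}[Necklace, separability]
A \emph{necklace} $C$ consists of disjoint non-empty finite sets $C_1,\dots,C_n\subset\Reals$, its \emph{colours}. Their $N$ elements are the \emph{beads}. A \emph{component} is a maximal run of consecutive beads of one colour. The \emph{separability} $\sep(C)$ is the maximum, over all sets $A$ of colours, of the number of pairs of neighbouring beads of which exactly one has its colour in $A$. The necklace is \emph{$k$-separable} if $\sep(C)\le k$.
\end{definition}

\begin{definition}[$\alpha$-Cut]
Choose a bead $s_i\in C_i$ for every $i$, and let $s_{\pi(1)}<\dots<s_{\pi(n)}$. These beads divide $\Reals$ into $n+1$ pieces, which are alternately positive and negative; the first piece is positive if and only if $\pi$ is even. The beads $s_i$ themselves count as positive. The choice is an \emph{$\alpha$-cut} if exactly $\alpha_i$ beads of $C_i$ are positive, for every $i$.
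\end{definition}

We always assume $1\le\alpha_i\le|C_i|$. The input lists the colours of the beads from left to right, and running times refer to a RAM with words of $\Theta(\log N)$ bits. All algorithms are deterministic, and none of them needs to know $\ell$.

\begin{theorem}\label{thm:main}
Given an $(n-1+\ell)$-separable necklace and a vector $\alpha$, we can find an $\alpha$-cut, or decide that there is none, in time $O(N)+9^{\ell}\poly(\ell)$. The number of $\alpha$-cuts is at most $2^{10\ell}$ and can be computed in time $O(N)+2^{O(\ell)}$.
\end{theorem}

For $n$-separable necklaces this improves the time $O(nN)$ of~\cite{SSW} to $O(N)$, and polynomial time now extends from $\ell\le1$ to $\ell=O(\log N)$. Fair splitting in the sense of~\cite{BSW} is the case where all $|C_i|$ are odd and $\alpha_i=(|C_i|+1)/2$. Theorem~\ref{thm:main} therefore also improves the bound $2^{O(\ell\log\ell)}+O(N^2)$ given there.

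The exponential term is caused only by colours with more than two components. If $C_i$ has $t_i$ components, let $h(C):=\sum_i\max(t_i-2,0)$.

\begin{theorem}\label{thm:two}
Given any necklace $C$ with $h(C)=h$ and a vector $\alpha$, we can find an $\alpha$-cut, or decide that there is none, in time $O(N)+3^{h}\poly(n+h)$. In particular, the problem is polynomial-time solvable if every colour has at most two components.
\end{theorem}

The following lower bounds match both theorems. We write ETH for the Exponential Time Hypothesis.

\begin{theorem}\label{thm:hard}
Deciding whether a necklace has an $\alpha$-cut is \NP-complete, even if every colour has at most three beads. Assuming ETH, there is a $\delta>0$ such that the problem cannot be solved in time $2^{\delta\ell}\poly(N)$, and for no function $f(N)=\omega(\log N)$ can it be solved in polynomial time on the necklaces with $\ell\le f(N)$.
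\end{theorem}

Finally, we drop the restrictions to two thieves and to one cut per colour. In the \emph{paint shop problem}~\cite{EHO} we are given $q$ thieves and integers $d_{ij}\ge0$ with $\sum_{j=1}^q d_{ij}=|C_i|$. Thief $j$ must receive $d_{ij}$ beads of $C_i$, and the number of pairs of neighbouring beads with different owners is to be minimised.

\begin{theorem}\label{thm:paint}
The paint shop problem on $(n-1+\ell)$-separable necklaces can be solved in time $q^{O(\ell)}N^{O(q)}$. It is $\mathsf{W}[1]$-hard with parameter $q$ already for $\ell=0$.
\end{theorem}

\subsection{Related Work}
The $\alpha$-Ham Sandwich problem lies in \UEOPL~\cite{CCM}, and the search for a matching hardness result motivated~\cite{BSW,SSW}. A combinatorial proof of the $\alpha$-Ham Sandwich theorem was recently given in~\cite{BHHSW}. Hardness results for restricted paint shop instances can be found in~\cite{BEH,EHO}. The \NP-hardness reduction of~\cite{SSW} has linear size, so the ETH bounds could also be derived from it. What is new in Theorem~\ref{thm:hard} is that three beads per colour suffice.

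For even $n$ and $\alpha=(1,\dots,1)$, the splittings of a necklace are the completely labelled Gale strings. Casetti, Merschen and von Stengel~\cite{CMS} reduced finding these to perfect matching. Merschen~\cite{Mer} and V\'egh and von Stengel~\cite{VS} studied the signs of these matchings and their connection to Pfaffians, and~\cite{VS} shows how to get from one matching to a matching of opposite sign. Lemma~\ref{lem:balance} and Section~\ref{sec:split} carry these ideas over to arbitrary $\alpha$.

Separability is the maximum cut of the walk graph of the necklace~\cite{BSW}. Our size bound is in the tradition of the Poljak--Turz\'ik bound~\cite{PT} and of kernels and algorithms above that bound~\cite{CGJM,EM,LPW}, but its proof does not rely on them.

\subsection{Proof Techniques}
As in~\cite{SSW}, we reduce the necklace and encode cuts by labelling the spaces between components. Our reductions differ in two respects. One rule makes the necklace longer, in order to bring colours with two components into a normal form. Another rule contracts two such colours into one; it is a version of the degree-two reduction for matchings~\cite{KS}. Together with rules taken from~\cite{BSW,SSW}, they shrink the necklace to $O(\ell)$ components in linear time. In particular, the irreducible $n$-separable necklaces of~\cite{SSW} collapse completely, so we need neither their classification nor an integer program. The size bound follows by considering a suitable random cut of the walk graph.

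We then partition the ways of splitting each colour into a few classes, such that choosing one class per colour leaves a perfect matching problem. A matching may describe a splitting with the wrong parity. A degree argument shows that both parities occur equally often, and Pfaffians then lead us to the right one.

\section{Preliminaries}
It is convenient to close the necklace into a cycle with an even number of colours.

\begin{definition}[Closed necklace]
A \emph{closed necklace} $W$ is a cyclic word over an ordered set $V$ of colours, where $|V|\ge2$ is even and every colour occurs. Every \emph{position} $p$ of the word has a positive integer \emph{weight} $w_p$. We write $P_v$ for the set of positions of colour $v$, $t_v:=|P_v|$, and $w(T):=\sum_{p\in T}w_p$. Every colour has an integer \emph{target} $1\le\alpha_v\le w(P_v)$. A colour with $t_v=1$ is an \emph{interval}. Between two consecutive positions lies a \emph{gap}, which has one \emph{end} at each of them.
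\end{definition}

\begin{definition}[Solution]
A \emph{labelling} $x$ gives every gap a label in $\{+1,-1\}$. A position is \emph{cut} if its two gaps have different labels. Otherwise it is \emph{positive} or \emph{negative}, according to their common label. Let $T_v$ be the set of positive positions of $v$. The labelling is a \emph{solution} if every colour $v$ has exactly one cut position $p$, and
\begin{equation}\label{eq:sol}
w(T_v)<\alpha_v\le w(T_v)+w_p .
\end{equation}
Reading the colours of the cut positions, starting from a gap $g$, gives a permutation $\sigma_g(x)$ of $V$. The \emph{sign} of the solution is $\sgn(x):=x(g)\sgn(\sigma_g(x))$.
\end{definition}

The sign does not depend on $g$. Indeed, moving $g$ past a cut position flips its label and shifts the permutation cyclically, which is an odd operation since $|V|$ is even.

We call a colour $v$ \emph{low} if $\alpha_v\le w_p$ for all $p\in P_v$. Intervals are low. For a low colour, \eqref{eq:sol} just says that $T_v=\emptyset$, which gives the following.

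\begin{observation}\label{obs:low}
A labelling satisfies the condition of a low colour $v$ if and only if exactly one of the $2t_v$ gap ends at $v$ is positive.
\end{observation}

Given a necklace $C$ and a vector $\alpha$, let $W(C)$ have one position for each component, weighted by its size. If $n$ is odd, we append an interval of a new colour $n+1$ with weight and target $1$. The solutions of $W(C)$ correspond to the ways of choosing one bead per colour \emph{and} the sign $\varepsilon$ of the first piece such that $\alpha_i$ beads of $C_i$ are positive: in a cut component of colour $v$, we choose the $(\alpha_v-w(T_v))$-th bead from the positive end. The sign of this solution is $\varepsilon\sgn(\pi)$. Hence \emph{the $\alpha$-cuts of $C$ are the solutions of $W(C)$ of sign $+1$.}

The \emph{walk graph} of $W$ has vertex set $V$ and one edge for each gap. Let $\mu(W)$ be the size of its maximum cut. We define the \emph{excess} $e(W):=\mu(W)-|V|$ and $h(W):=\sum_v\max(t_v-2,0)$. Clearly $h(W(C))=h(C)$.

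\begin{lemma}\label{lem:closure}
If $C$ is $(n-1+\ell)$-separable, then $e(W(C))\le2\lfloor\ell/2\rfloor$.
\end{lemma}
\begin{proof}
For even $n$, closing the necklace adds one gap, so $\mu\le n+\ell$. For odd $n$, it adds two gaps and one colour, so $\mu\le n+1+\ell$. Thus $e\le\ell$ in both cases. A closed walk crosses every cut an even number of times, so $\mu$ and $e$ are even.
\end{proof}

\begin{lemma}\label{lem:balance}
For every $C$ and $\alpha$, the closed necklace $W(C)$ has equally many solutions of each sign. In particular, $C$ has an $\alpha$-cut if and only if $W(C)$ has a solution.
\end{lemma}
\begin{proof}
We use the parametrisation of Hobby and Rice~\cite{HR}. View the beads as the unit intervals of $[0,N]$. A point $y$ of the $n$-sphere $\Sigma=\{y\in\Reals^{n+1}:\sum_{j=0}^n|y_j|=N\}$ divides $[0,N]$ at points $s_1\le\dots\le s_n$ into pieces of lengths $|y_0|,\dots,|y_n|$. Let $F_i(y)$ be the length of colour $i$ in the pieces with $y_j>0$. This defines a continuous map $F:\Sigma\to\Reals^n$.

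Suppose that $F_i(y)=\alpha_i-\frac12$ for all $i$. These values are not integers, so every colour has a bead with a sign change in its interior. As there are only $n$ points $s_j$, each colour contains exactly one of them, it is the midpoint of a bead, and the $y_j$ are non-zero with alternating signs. So the preimages of $(\alpha_i-\frac12)_i$ correspond to the solutions of $W(C)$.

Near such a preimage we use $s_1,\dots,s_n$ as coordinates. Let $\varepsilon$ be the sign of $y_0$, and let $s_j$ lie in colour $\pi(j)$. Then $\partial F_{\pi(j)}/\partial s_j=\varepsilon(-1)^{j-1}$ and all other partial derivatives vanish. The Jacobian determinant is therefore $\varepsilon^n\sgn(\pi)$, up to a sign depending only on $n$. The two facets of $\Sigma$ with alternating signs are exchanged by the map $y\mapsto-y$, which preserves the coordinates $s_j$ and has degree $(-1)^{n+1}$. Hence, up to a global sign, the local degree of $F$ is $\varepsilon^{n+1}\varepsilon^n\sgn(\pi)=\varepsilon\sgn(\pi)$, which is the sign of the solution. The local degrees add up to the degree of $F$ as a map into the sphere $\Reals^n\cup\{\infty\}$. This degree is $0$, since $F$ is not surjective.
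\end{proof}

\section{Tractability for Bounded Excess}
In this section we prove Theorems~\ref{thm:main} and~\ref{thm:two}. We first reduce the closed necklace, then bound the size of what remains, and finally split it.

\subsection{Reducing Closed Necklaces}
We use five rules. Whenever a position is deleted, its two gaps become one. Rule (R2) is taken from~\cite{BSW,SSW}, and (R3) adapts a rule of~\cite{BSW}.
\begin{enumerate}[(R1)]
\item If two consecutive positions have the same colour, merge them and add their weights.
\item If two consecutive positions are intervals and $|V|\ge4$, delete both.
\item If $t_v\in\{2,3\}$ and some $p\in P_v$ satisfies $w(P_v\setminus\{p\})<\alpha_v\le w_p$, delete the other positions of $v$.
\item If $t_v=2$ and $\alpha_v$ exceeds both weights of $v$, insert a new interval of weight and target $1$ directly before and directly after each position of $v$. Replace $\alpha_v$ by $w(P_v)-\alpha_v+1$, which makes $v$ low.
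\item Let $u\ne v$ be low colours with $t_u=t_v=2$. Suppose that some gap $g$ joins $u$ and $v$, and that three consecutive positions read $u\,y\,v$, where $y$ is an interval. Replace these three positions by one position of a new colour $z$, and recolour the other positions of $u$ and $v$ with $z$. Set $\alpha_z$ and the three weights of $z$ to $1$. Then apply (R1) at $g$.
\end{enumerate}
The last step of (R5) is possible: $g$ joins two different positions of $z$, since otherwise the whole word would have been $u\,y\,v$. Afterwards $z$ is low and has two positions.

\begin{lemma}\label{lem:rules}
Let $W'$ arise from $W$ by one of the rules. Then $e(W')\le e(W)$ and $h(W')\le h(W)$. Moreover, there is a bijection $x\mapsto x'$ between the solutions of $W$ and those of $W'$ such that $\sgn(x)\sgn(x')$ does not depend on $x$.
\end{lemma}
\begin{proof}
The claim on $h$ is immediate. We next consider the excess. Rule (R1) only removes a loop of the walk graph, and deleting positions as in (R3) cannot enlarge any cut. In (R2) and (R5) we lose two colours, and every cut of $W'$ yields a cut of $W$ with two more edges. In (R2), put the first interval opposite to the preceding position and the second interval opposite to the first. In (R5), put $u$ and $v$ on the side of $z$, and $y$ on the other side. In (R4) we gain four colours. Given a cut of $W'$, forget them and move $v$ to the other side. A gap between $v$ and another colour was subdivided once, and it now contributes at most one edge less than its subdivision did. A gap with both ends at $v$ was subdivided twice, and it contributes at most two edges less. So $\mu(W')\le\mu(W)+4$.

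To describe the bijections, we read $\sigma(x)$ and $\sigma(x')$ from a gap that survives the rule with its label. We repeatedly use that moving a pair of adjacent entries is an even permutation.

\emph{(R1)} Let $p,p'$ be the two positions. If their outer gaps have the same label, the middle gap must have it too, since $p$ and $p'$ cannot both be cut. Otherwise, let $p$ be next to the positive outer gap, and let $r$ be the target of the colour minus the weight of its other positive positions. Condition~\eqref{eq:sol} reads $0<r\le w_p$ if the middle gap is negative, and $w_p<r\le w_p+w_{p'}$ if it is positive. These ranges partition the range allowed for the merged position. So forgetting the middle gap is a bijection, and $\sigma(x)=\sigma(x')$.

\emph{(R2)} Both intervals are cut in every solution. Hence the outer gaps have the same label, and the middle gap has the other one. The sequence $\sigma(x)$ arises from $\sigma(x')$ by inserting a fixed adjacent pair.

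\emph{(R3)} If $p$ is not the cut position of $v$, then \eqref{eq:sol} fails: its first inequality if $p$ is positive, and its second if $p$ is negative. If $p$ is the cut position, then \eqref{eq:sol} holds for every $T_v$. So the deleted positions are never cut and impose no other condition, and $\sigma(x)=\sigma(x')$.

\emph{(R4)} The new intervals are always cut, so they reverse the labels at the four gap ends of $v$. The uncut position of $v$ must be positive in $W$ and negative in $W'$, so this gives a bijection. Let $a_j,b_j$ be the intervals around the $j$-th position of $v$. If that position is cut, $\sigma(x')$ arises from $\sigma(x)$ by replacing $v$ with $a_j\,v\,b_j$ and inserting the adjacent pair $a_{3-j}\,b_{3-j}$. For both values of $j$, this is an odd permutation of $(\sigma(x),a_1,b_1,a_2,b_2)$.

\emph{(R5)} It suffices to consider the step before the final merge. Let $k_u$ and $k_v$ count the positive gap ends at $u$ and at $v$, leaving out the two gaps of $y$. By Observation~\ref{obs:low}, these two gaps can be labelled so as to satisfy $u$, $y$ and $v$ if and only if $k_u+k_v=1$, and then in exactly one way. This is the condition of $z$, so we have a bijection. If the gap between $u$ and $y$ is positive, $\sigma(x)$ arises from $\sigma(x')$ by replacing $z$ with $v$ and inserting the adjacent pair $u\,y$. Otherwise it arises by replacing $z$ with $u$ and inserting the adjacent pair $y\,v$. In both cases, $\sigma(x)$ is an even permutation of the sequence obtained from $\sigma(x')$ by replacing $z$ with $u\,y\,v$.
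\end{proof}

We call a closed necklace \emph{irreducible} if no rule applies. In an irreducible closed necklace, every colour with two positions is low, because (R3) and (R4) cover all other targets.

\begin{proposition}\label{prop:reduce}
A closed necklace $W$ with $m$ positions can be reduced to an irreducible closed necklace $W^*$ in time $O(m)$. Given a solution of $W^*$, the corresponding solution of $W$ can be computed in time $O(m)$.
\end{proposition}
\begin{proof}
Call a position \emph{proper} if its colour is not an interval. Rules (R1), (R3) and (R5) decrease the number of proper positions, and the other two rules leave it unchanged. New colours are low and low colours stay low, so (R4) is applied at most once for each colour of $W$. Only (R4) lengthens the word, while (R2) shortens it. Hence there are $O(m)$ applications in total.

We store the word as a doubly linked list, together with the list and the number of positions of each colour. Call two positions \emph{close} if they are consecutive, or if they belong to the same colour $v$ and $t_v\le3$. A position is close to at most four others. Whether a rule applies at a position depends only on a neighbourhood of bounded radius in this relation. An application takes constant time and changes the word and the relation at a bounded number of positions. We keep a queue of positions to be tested, initially all of them, and after every application we add the $O(1)$ positions whose neighbourhood has changed. This takes time $O(m)$.

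To recover a solution, we undo the rules in reverse order while maintaining the numbers $\alpha_v-w(T_v)$. With these numbers, (R1) can be undone in constant time. The other rules only involve colours with at most three positions and can be undone in constant time directly.
\end{proof}

\subsection{Structure of Irreducible Closed Necklaces}
We only need properties of the underlying word. Call a closed necklace \emph{lean} if
\begin{enumerate}[(i)]
\item no two consecutive positions have the same colour,
\item no two consecutive positions are intervals, unless the word has length $2$, and
\item no two distinct colours $u,v$ with $t_u=t_v=2$ are joined both by a gap and by three consecutive positions $u\,y\,v$ with $y$ an interval.
\end{enumerate}
Irreducible closed necklaces are lean, by (R1), (R2) and (R5).

\begin{proposition}\label{prop:size}
Let $W$ be lean, with $e=e(W)$ and $h=h(W)$. Then $h\le2e$, the word has at most $\max(2,40e)$ positions, and $2\prod_v t_v\le2^{10e+1}$.
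\end{proposition}
\begin{proof}
If all colours are intervals, the word has length $2$ and $e=h=0$. So assume that there are $M>0$ proper positions, and let $I$ be the number of intervals. Join every proper position to the next proper position by a \emph{link}. A link is \emph{direct} if the two positions are consecutive. Otherwise it is \emph{indirect}, and by (ii) it passes over exactly one interval. Thus there are $M$ links, and $I\le M$. A \emph{loop} is a link whose two ends have the same colour; by (i), loops are indirect. Call a colour \emph{light} if $t_v=2$ and \emph{heavy} if $t_v\ge3$, and let $L$ and $H$ be the numbers of such colours. Then $M=2(L+H)+h$. Since $t\le3(t-2)$ for $t\ge3$, the heavy colours have at most $3h$ positions.

Suppose that the light and heavy colours are assigned to two sides. We call a direct link \emph{good} if its ends are on different sides, and an indirect link \emph{good} if its ends are on the same side. Put every interval opposite to the position preceding it. If $\gamma$ links are good, the resulting cut of the walk graph has size $I+\gamma$. Therefore
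\begin{equation}\label{eq:good}
e\ \ge\ \gamma-L-H .
\end{equation}

Call a light colour \emph{balanced} if it has no loop and has equally many direct and indirect links to every other colour. By (iii), all four links of a balanced colour lead to heavy colours. The heavy colours have at most $6h$ link ends, so at most $3h/2$ colours are balanced. Let $L'$ be the number of the other light colours. Each of them has at most four neighbours, so we can greedily choose a set $J$ of at least $L'/5$ of them such that no link joins two different members of $J$.

Assign to every light or heavy colour $v\notin J$ an independent uniformly random side $\varepsilon_v\in\{\pm1\}$. Then give each $u\in J$ the side that makes more of its links good. A link with no end in $J$ is good with probability at least $\frac12$. We claim that at each $u\in J$, the good links outnumber the other links by at least $1$ in expectation. If $u$ has a loop, this holds because loops are good and at least half of the remaining links at $u$ are good. Otherwise the difference equals $|\sum_v a_v\varepsilon_v|$, where $a_v$ is the number of direct links minus the number of indirect links between $u$ and $v$. As $u$ is not balanced, some $a_v$ is non-zero. Conditioning on all sides except $\varepsilon_v$ shows that the expectation is at least $|a_v|\ge1$, which proves the claim.

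Hence some assignment has $\gamma\ge M/2+|J|/2$, and \eqref{eq:good} gives
\[
e\ \ge\ \frac h2+\frac{L'}{10}.
\]
In particular $h\le2e$. Moreover, $M\le2L+3h\le2L'+6h\le20e$, so there are at most $2M\le40e$ positions. Finally, $t\le3^{t-2}$ for $t\ge3$, and thus $\prod_v t_v\le2^{L'+3h/2}\,3^h\le2^{L'+5h}\le2^{10e}$.
\end{proof}

If $C$ is $n$-separable, Lemmas~\ref{lem:closure} and~\ref{lem:rules} and Proposition~\ref{prop:size} show that the rules reduce $W(C)$ to just two intervals. That word has one solution of each sign. This already gives the linear-time algorithm for $\ell\le1$, along with a direct proof that the $\alpha$-cut exists and is unique in this case.

\subsection{Splitting Irreducible Closed Necklaces}\label{sec:split}
Throughout this section, $W$ is irreducible, has $m$ positions, and $h=h(W)$.

\subsubsection{Branching}
For a colour $v$, consider the cube whose vertices are the subsets of $P_v$. An edge $\{T,T\cup\{p\}\}$ of this cube is \emph{crossing} if $w(T)<\alpha_v\le w(T)+w_p$. By~\eqref{eq:sol}, every solution \emph{uses} one crossing edge for each colour, given by $T_v$ and the cut position. The \emph{star} with centre $X\subseteq P_v$ is the set of all crossing edges incident to $X$. We write $D(X)$ for the set of positions $p$ such that $\{X,X\triangle\{p\}\}$ is crossing. Since weights are positive,
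\begin{equation}\label{eq:mono}
D(X)\cap X=\emptyset\ \text{ if } w(X)<\alpha_v,\qquad D(X)\subseteq X\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{lem:stars}
The crossing edges of a colour $v$ can be partitioned into at most $3^{\max(t_v-2,0)}$ stars, in time $2^{t_v}\poly(t_v)$.
\end{lemma}
\begin{proof}
If $t_v\le2$, then $v$ is low and the star with centre $\emptyset$ suffices. In general, every edge of the cube has one endpoint of even size and one of odd size. So the stars with centres of even size form a partition, and so do those with centres of odd size. For $t_v\ge4$ we are done, because $2^{t_v-1}\le3^{t_v-2}$.

For $t_v=3$, it suffices to find one empty star, as its parity class then has at most three non-empty stars. Suppose that the stars with centres $\emptyset$ and $P_v$ are both non-empty. Then there are positions $p,p'$ with $\alpha_v\le w_p$ and $w(P_v\setminus\{p'\})<\alpha_v$. This forces $p=p'$, so (R3) applies, a contradiction.
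\end{proof}

A \emph{branch} is a choice of one of these stars for each colour. We write $X_v$ for its centre and $D_v:=D(X_v)$. A solution \emph{belongs} to the branch if it uses an edge of the chosen star for every colour. There are at most $3^h$ branches, and every solution belongs to exactly one.

\subsubsection{A matching formulation}
Let $G$ be a directed multigraph without loops on an ordered vertex set. Listing the edges of a perfect matching $\mathcal M$, each as its tail followed by its head, gives a permutation of the vertices. Its sign $\sgn(\mathcal M)$ does not depend on the order of the edges. The sum of these signs over all perfect matchings is the Pfaffian of the skew-symmetric matrix whose $(u,v)$-entry is the number of edges $u\to v$ minus the number of edges $v\to u$. Pfaffians of integer matrices can be computed in polynomial time~\cite{MSV}, and so can a perfect matching, if one exists~\cite{Edm}.

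\begin{lemma}\label{lem:matching}
For every branch we can construct in polynomial time a directed multigraph $G$ with $O(m)$ vertices and edges, and a bijection $x\mapsto\mathcal M$ from the solutions in the branch to the perfect matchings of $G$, such that $\sgn(x)\sgn(\mathcal M)$ does not depend on $x$.
\end{lemma}
\begin{proof}
For $p\in P_v$, let $d(p)=+1$ if $p\in X_v$, and $d(p)=-1$ otherwise. Given a labelling, call a gap end at $p$ \emph{marked} if the label of the gap differs from $d(p)$. By the definition of a star, the labelling is a solution in the branch if and only if every colour $v$ has exactly one marked end, and this end is at a position of $D_v$.

The graph $G$ has a vertex for every colour. Consider a gap $g$ leading from a position $p$ of colour $u$ to a position $p'$ of colour $v$. By (R1) we have $u\ne v$. If $d(p)=d(p')$, the two labels of $g$ mark both of its ends or neither. We add an edge $u\to v$, which stands for both ends. If $d(p)\ne d(p')$, we call $g$ a \emph{defect}. Its two labels mark one end or the other. We add $g$ as a vertex, together with edges $u\to g$ and $g\to v$, each of which stands for one end. Finally, we delete all edges that stand for an end at a position outside $\bigcup_v D_v$. Selecting the edges that stand for the marked ends is then a bijection from the solutions in the branch to the perfect matchings.

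To compare signs, fix a position $p_0$ with preceding gap $g_0$, and walk once around the word, starting at the end of $g_0$ at $p_0$. Let $\tau$ list the colours of the cut positions and the defects in the order in which we meet them. The walk switches between marked and unmarked ends exactly at the entries of $\tau$, and each marked stretch is an edge of $\mathcal M$, directed along the walk. If we start at an unmarked end, $\tau$ thus lists $\mathcal M$ edge by edge. Otherwise it does so after a cyclic shift by one entry, which is odd since $\tau$ has even length. Hence
\[
\sgn(\mathcal M)=x(g_0)\,d(p_0)\,\sgn(\tau).
\]
We order the vertices of $G$ by taking first the colours and then the defects in the order of the walk. A position $p$ is preceded by an even number of defects if and only if $d(p)=d(p_0)$. Moving all defects to the end of $\tau$ therefore gives
\[
\sgn(\tau)=\sgn(\sigma_{g_0}(x))\prod_{p\text{ cut}}d(p)\,d(p_0).
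\]
The cut position of $v$ lies in $D_v$, and $d$ is constant on $D_v$ by~\eqref{eq:mono}. So the product depends only on the branch.
\end{proof}

\subsubsection{Finding the right sign}
\begin{proposition}\label{prop:solve}
Suppose that $W$ has equally many solutions of each sign, and let $s\in\{\pm1\}$. In time $3^h\poly(m)$ we can find a solution of sign $s$ or decide that $W$ has no solution.
\end{proposition}
\begin{proof}
Call a set $\mathcal F$ of solutions \emph{promising} if it is non-empty and $s\sum_{x\in\mathcal F}\sgn(x)\ge0$. Whenever a promising set is partitioned, one of the parts is promising. If $W$ has a solution, the set of all solutions is promising, and hence so is some branch.

Let $G$ be the graph of a branch, and let $\mathcal F$ correspond to the perfect matchings of a spanning subgraph of $G$. We can test in polynomial time whether $\mathcal F$ is promising. We first look for a perfect matching. If there is one, it reveals the constant $\sgn(x)\sgn(\mathcal M)$ of Lemma~\ref{lem:matching}, and a Pfaffian gives the sum of the signs.

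We can thus find a promising branch or conclude that there is no solution. In that branch we process the edges of $G$ one by one. Each remaining edge partitions the current perfect matchings into those that avoid it and those that contain it. These are the perfect matchings of two subgraphs, obtained by deleting the edge, or by deleting all other edges that share a vertex with it. We continue with a promising part. In the end we have a promising set with a single solution, and this solution has sign $s$.
\end{proof}

We can now assemble the algorithm.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
We build $W(C)$ and reduce it to an irreducible $W^*$ in time $O(N)$, using Proposition~\ref{prop:reduce}. By Lemmas~\ref{lem:balance} and~\ref{lem:rules}, $W^*$ has equally many solutions of each sign. We apply Proposition~\ref{prop:solve} for both signs. If there is no solution, there is no $\alpha$-cut. Otherwise we transform both solutions into solutions of $W(C)$. Their signs are still opposite, so one of them is an $\alpha$-cut. We identify it in time $O(N)$, reading off the sign of a permutation from its cycles.

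By Lemmas~\ref{lem:closure} and~\ref{lem:rules} we have $e(W^*)\le\ell$. By Proposition~\ref{prop:size}, $W^*$ has $O(\ell+1)$ positions and $h(W^*)\le2\ell$. The running time is thus $O(N)+9^\ell\poly(\ell)$. We also have $h(W^*)\le h(C)$. No rule increases the number of proper positions, so the lean word $W^*$ has $O(n+h(C))$ positions. This gives the bound of Theorem~\ref{thm:two}.

A solution of $W^*$ is determined by the cut position of each colour and the label of one gap. By Proposition~\ref{prop:size} there are at most $2^{10\ell+1}$ candidates, and we can test all of them in time $2^{O(\ell)}$. The number of $\alpha$-cuts is half the number of solutions.
\end{proof}

\section{Hardness for Three Beads per Colour}
The basic gadget of our reduction is a \emph{wall}: three beads $a\,b\,a$ of two colours that are used nowhere else, with $\alpha_a=\alpha_b=1$. One of the two gaps of $b$ is positive, and both of them end at $a$. By Observation~\ref{obs:low}, the two outer gaps of a wall are therefore negative, and the wall can be labelled in two ways. A necklace consisting of $\ell\ge1$ walls is $(n-1+\ell)$-separable and has $2^{\ell-1}$ $\alpha$-cuts, so the bound on the number of $\alpha$-cuts in Theorem~\ref{thm:main} has to be exponential.

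\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in \NP{} is clear. We reduce from \textsc{1-in-3-Sat}, in which exactly one of the three literals of each clause must be true. There is a standard reduction of linear size from \textsc{3-Sat} to this problem: replace each clause $\lambda_1\lor\lambda_2\lor\lambda_3$ by $(\neg\lambda_1,Y_1,Y_2)$, $(Y_2,\lambda_2,Y_3)$ and $(Y_3,Y_4,\neg\lambda_3)$, with new variables $Y_1,\dots,Y_4$.

Our necklace consists of \emph{segments} in an arbitrary order, with a wall at both ends of the necklace and between any two segments. For each variable $X$ there are two \emph{literal segments}
\[
v_X\;U_X\;v'_X\qquad\text{and}\qquad v_X\;U_{\neg X}\;v'_X ,
\]
where the strings $U_X$ and $U_{\neg X}$ are initially empty. For each occurrence $o$ of a literal $\lambda$ in a clause $K$, we add a \emph{clause segment} and a \emph{forcing segment},
\[
c_K\;u_o\;c'_K\qquad\text{and}\qquad u_o\;y_o ,
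\]
and we append a third bead of colour $u_o$ to $U_{\neg\lambda}$. The colours $u_o$ have target $2$, and all other colours have target $1$. Each colour has at most three beads, every component is a single bead, and $n$ is even since the colours come in pairs.

Consider a solution of $W(C)$. Because of the walls, every segment begins and ends with a negative gap. The interval $y_o$ is cut, so $u_o$ is cut in its forcing segment. The other two beads of $u_o$ are thus not cut, and by~\eqref{eq:sol} exactly one of them is positive. It follows that all inner gaps of a literal or clause segment have the same label, which we call the \emph{value} of the segment.

Since $v_X$ is low, exactly one of the two literal segments of $X$ has a positive value. We declare the corresponding literal to be true. The clause segment of an occurrence of $\lambda$ has the value opposite to that of the segment containing $U_{\neg\lambda}$, so it is positive if and only if $\lambda$ is true. Since $c_K$ is low, exactly one literal of $K$ is true. Conversely, given an assignment with exactly one true literal per clause, we give the segments these values, make the inner gap of each forcing segment positive, and label each wall in one of its two ways. This satisfies the condition of every colour. By Lemma~\ref{lem:balance}, the necklace has an $\alpha$-cut if and only if the formula is a yes-instance.

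By the sparsification lemma~\cite{IPZ}, ETH implies that for some $\delta'>0$, \textsc{3-Sat} with $k$ clauses cannot be solved in time $2^{\delta'k}\poly(k)$. Our necklaces have $N=O(k)$ beads and $\ell\le N$, which gives the first lower bound.

For the second, suppose there is a polynomial-time algorithm for $\ell\le f(N)$, and fix $\eta>0$. Append to our necklace two intervals with $\lceil2^{\eta N}\rceil$ beads each and target $1$. This changes neither $\ell$ nor the answer. The new length $N'$ satisfies $f(N')\ge N\ge\ell$ once $N$ is large. We could thus decide our instances in time $2^{O(\eta N)}$, where the implied constant does not depend on $\eta$. For small $\eta$ this contradicts ETH.
\end{proof}

\section{More Cuts and More Thieves}
Proposition~\ref{prop:size} does not involve weights or targets. We can therefore reuse it for the paint shop problem.

\begin{proof}[Proof of Theorem~\ref{thm:paint}]
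We take the word of $W(C)$ and now label its gaps with thieves. Every colour $v$ gets a cost function $f_v$ of the labels at its $2t_v$ gap ends, and we minimise $\sum_v f_v$ over all labellings. Initially, $f_v$ is the minimum, over all distributions of the beads of $v$ that meet the demands, of the number of changes of owner at the components of $v$. Here a change between a gap and the adjacent bead is also counted, except at the two outer ends of $C$. The extra interval for odd $n$ has cost $0$. With the best label, a gap between two beads costs $1$ if their owners differ and $0$ otherwise. So the minimum of $\sum_v f_v$ is the optimum of the paint shop instance.

We store every $f_v$ in one of two forms. A \emph{table} lists all its values and is only used if $t_v\le2$. In a \emph{chain}, each position of $v$ is a sequence of beads. There is a $q\times q$ cost matrix between any two consecutive beads of this sequence, and between each of its two gaps and the adjacent bead. The value of $f_v$ is the least total cost of a distribution that meets the demands. The colours of $C$ start as chains. A chain can be evaluated on given labels in time $N^{O(q)}$, by a dynamic program that goes through the beads and remembers the owner of the last bead and the number of beads that each thief has received.

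We now apply (R1), (R2) and (R5) to the word as long as possible, disregarding weights, targets and lowness. Each time, we minimise over the labels of the gaps that disappear.
\begin{itemize}
\item For (R1), we update the table, or we replace the two matrices at the merged gap by their $(\min,+)$-product.
\item For (R2), we evaluate both intervals on all $q^2$ pairs of labels and form the $(\min,+)$-product of the two resulting matrices. We absorb it into the preceding position, by updating the table of its colour or the last matrix of that position.
\item For (R5), we evaluate $f_u$, $f_y$ and $f_v$ on all their at most $q^4$ arguments. Minimising their sum over the three gaps that disappear gives a table for $z$.
\end{itemize}
Each step preserves the minimum, shortens the word and takes time $N^{O(q)}$. It does not increase the excess, since that part of the proof of Lemma~\ref{lem:rules} only concerns the word. We end with a lean word, which has at most $\max(2,40\ell)$ gaps by Lemma~\ref{lem:closure} and Proposition~\ref{prop:size}. We try all its labellings in time $q^{O(\ell)}N^{O(q)}$. An optimal distribution is recovered by tracing back the minimisers.

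For the hardness, we use that \textsc{Bin Packing} with sizes given in unary is $\mathsf{W}[1]$-hard when parameterised by the number $k$ of bins~\cite{JKMS}. Adding items of size $1$, we may assume that the sizes $s_1,\dots,s_r$ sum to $kB$, where $B$ is the capacity of a bin. Consider the necklace
\[
a^{s_1}\;b_1\,c_1\;a^{s_2}\;b_2\,c_2\;\cdots\;b_{r-1}\,c_{r-1}\;a^{s_r}.
\]
Its walk graph consists of $r-1$ triangles sharing the vertex $a$, so its separability is $2(r-1)=n-1$. Let each of $k$ thieves demand $B$ beads of colour $a$, and let one more thief demand all other beads. Then $2(r-1)$ cuts are forced, and they suffice if and only if the items can be packed.
\end{proof}

The ETH bounds of Theorem~\ref{thm:hard} also hold for the paint shop problem with $q=2$. To see this, double every bead and let the first thief demand $2\alpha_i-1$ beads of colour $i$. Each colour must then be cut inside a doubled bead. By Lemma~\ref{lem:balance}, $n$ cuts suffice if and only if the original necklace has an $\alpha$-cut.

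\section{Conclusion and Further Directions}
Under ETH, the dependence of unfair necklace splitting on the separability is $2^{\Theta(\ell)}$, and the problem is polynomial-time solvable for $\ell=O(\log N)$ but not beyond. In terms of components, the boundary between polynomial time and \NP-completeness lies between two and three components per colour.

We have not determined the best base of the exponential, and we do not claim that $9$ is optimal. Our lower bounds do not apply to fair splitting, where a solution always exists, so that problem might still be solvable in time $2^{o(\ell)}\poly(N)$. The question from~\cite{BSW,SSW} of whether $\alpha$-Ham Sandwich is \UEOPL-complete is not affected by our results.

\end{document}
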